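# Floquet engineering of quantum thermal machines: the sharp cost of a frequency cutoff

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spectral methods optimise quantum thermal machines over control functions with bounded amplitude and a frequency cutoff Ω. We determine how much performance the cutoff costs. For every finite-dimensional, uniformly relaxing Markovian machine, the heat currents of any protocol can be reproduced within $O(\Omega^{-2/3})$ by a protocol that respects the cutoff. The exponent is optimal. For the two-stroke two-level engine we obtain the leading coefficient of the power loss at the global optimum, the optimal period, which scales as $\Omega^{-1/3}$, and protocols that attain both. For a narrow range of gaps the coefficient is given in closed form by Bessel functions.

## 1 Introduction

A quantum thermal machine (QTM) is a small working medium that trades heat with reservoirs and work with an external agent. Its most powerful cycles are often impossible to run. Erdman *et al.* [1] proved that a two-level engine reaches its largest power only in the limit of infinitely fast Otto cycles, with discontinuous jumps of the gap. Cavina *et al.* [2] showed that cycles made of sudden quenches are also optimal for multilevel machines with commuting Hamiltonians, within the fast-driving regime.

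Cycles of finite duration have been sought with variational calculus [3], Pontryagin's principle [4] and reinforcement learning [5]. Castro [6] proposed a gradient-based spectral method, in which the controls are Fourier series with bounded amplitude and a cutoff. A recent algorithm for steady orbits also accounts for the filter function of the instrument [7]. For the two-level engine, Castro found numerically that the power grows with the cutoff, and that smooth cycles beat constant-gap cycles only above a certain period. Such computations give local maxima. They do not say how far the best band-limited cycle lies from the unconstrained optimum, or which cutoff and period a given accuracy requires.

This work answers those questions for the global optimum at large cutoff Ω:

1. For a general machine, including non-commuting Hamiltonians and any number of baths and controls, the cutoff costs at most $C\Omega^{-2/3}$ (Theorem 1).
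2. For the two-level engine it costs at least $c\,\Omega^{-2/3}$, whatever the period and the schedule of the bath couplings (Theorem 2).
3. For the two-stroke engine of [6], the loss is determined with its exact leading coefficient (Theorem 3).

The closest earlier result is in [1]. There, the correction to the Otto cycle is found to be quadratic in the period and linear in the ratio of quench time to period. Balancing the two suggests the exponent 2/3 for that particular cycle. It gives neither a bound over all protocols, nor the optimal coefficient, nor a statement about other machines. The same balance occurs in Müller's theory of periodic microstructures [8].

The proof of Theorem 1 passes through piecewise constant controls. Approximation by such controls beyond first order has been studied for single-input bilinear systems [9], for control-affine systems [10], and near smooth interior optima [11]. We prove the estimate that we need in Appendix A. It uses the second variation with respect to the switching times, in the spirit of Agrachev and Gamkrelidze [12].

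Section 2 fixes the setting, Section 3 proves the general bound, Section 4 treats the two-level engine, and Section 5 concludes. We set $\hbar=k_{\rm B}=1$. The letters $C$ and $c$ denote positive constants that may change from line to line.

## 2 Driven steady states and their heat currents

The working medium has finite dimension $d$. It obeys a Gorini–Kossakowski–Sudarshan–Lindblad (GKSL) equation

$$
\dot\rho=\mathcal L(f(t))\rho,\qquad \mathcal L(f)=-i[H(f),\cdot\,]+\sum_b\mathcal L_b(f),
$$

with one dissipator $\mathcal L_b$ for each bath. A *protocol* is a periodic measurable function $f:\mathbb R\to U$, where $U\subset\mathbb R^m$ encodes the amplitude constraints. It is *Ω-limited* if it is a trigonometric polynomial whose angular frequencies do not exceed Ω. We make two assumptions.

**(A1)** $U$ is compact and convex, and $H$ and the $\mathcal L_b$ are Lipschitz on $U$.

**(A2)** There is $\gamma>0$ such that, for every measurable control, the propagator satisfies $\|\Phi(t,s)X\|_1\le Ce^{-\gamma(t-s)}\|X\|_1$ for all traceless Hermitian $X$ and all $t\ge s$.

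By (A2), each protocol has a unique periodic steady state $\rho(t)$. With $\langle\cdot\rangle$ denoting the average over a period, the heat currents and the output power are

$$
J_b(f)=\big\langle \mathrm{Tr}[H(f)\,\mathcal L_b(f)\rho]\big\rangle,\qquad P=\sum_bJ_b .
$$

We collect the currents in a vector $\mathbf J(f)$.

Two protocols $f,g$ with the same period satisfy

$$
|\mathbf J(f)-\mathbf J(g)|\le C\langle|f-g|\rangle. \tag{1}
$$

Indeed, their steady states differ by

$$
\rho_f(t)-\rho_g(t)=\int_{-\infty}^t\Phi_f(t,s)\,[\mathcal L(f(s))-\mathcal L(g(s))]\rho_g(s)\,ds .
$$

The source term is traceless, so (A1) and (A2) give $\langle\|\rho_f-\rho_g\|_1\rangle\le C\langle|f-g|\rangle$, and (1) follows.

## 3 Floquet engineering with a cutoff

**Theorem 1.** *Assume (A1) and (A2). For every protocol $f$ and every $\Omega\ge1$ there is an Ω-limited protocol $g$, possibly with a different period, such that*

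$$
|\mathbf J(g)-\mathbf J(f)|\le C\,\Omega^{-2/3}.
$$

*The constant depends only on the machine, and not on $f$ or its period.*

The cutoff therefore lowers the supremum of any Lipschitz merit function of the currents by $O(\Omega^{-2/3})$. This covers the output power and the cooling power. It also covers the efficiency and its trade-off with power, wherever the input heat current stays away from zero.

Simply filtering $f$ does not work. The generator and the currents depend nonlinearly on the controls, so the effect of fast oscillations would be lost. We first replace $f$ by a protocol with few jumps, using the following lemma, which is proved in Appendix A.

**Lemma 1.** *Let $\mathcal A$ be a compact set of real $q\times q$ matrices of norm at most Λ, and let $\xi,\eta\in\mathbb R^q$ have norm at most Λ. For measurable $A:[0,1]\to\mathcal A$, let $G_A$ solve $\dot G=AG$ with $G(0)=1$. For every integer $n\ge1$ there is a step function $\tilde A:[0,1]\to\mathcal A$ with at most $C_1n$ steps such that*

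$$
\eta\cdot G_{\tilde A}(1)\xi\ \ge\ \eta\cdot G_A(1)\xi-C_2/n^2 .
$$

*The constants depend only on $q$ and Λ.*

*Proof of Theorem 1.* **Step 1: one linear combination of currents.** Fix a unit vector $\nu$ and put $R(f)=\sum_b\nu_b\mathcal L_b(f)^\dagger H(f)$. For an integer $N$, start from the steady state of $f$ and consider

$$
Q=\int_0^N\mathrm{Tr}[R\rho]\,dt=N\,\nu\cdot\mathbf J(f)+O(1)\qquad(N\to\infty).
$$

We modify the control on $[k,k+1]$, for $k=0,\dots,N-1$ in turn. With the control elsewhere fixed, $Q$ equals a constant plus

$$
\int_k^{k+1}\mathrm{Tr}[R\rho]\,dt+\mathrm{Tr}[Y\rho(k+1)],\qquad Y=\int_{k+1}^N\Phi(t,k+1)^\dagger R(f(t))\,dt .
$$

The multiple of the identity in $Y$ contributes another constant. The traceless part of $Y$ is bounded uniformly in $k$ and $N$, by (A2).

Adjoin to ρ a variable $r$ with $\dot r=\mathrm{Tr}[R\rho]$. The expression above then has the form treated in Lemma 1, with $q=d^2+1$. After all the replacements, the control has at most $C_1nN$ steps, and $Q$ has decreased by at most $C_2N/n^2$.

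Repeat this control with period $N$. Passing to its own steady state changes $Q$ by $O(1)$, again by (A2). Let $\mathcal C_n$ be the closure of the set of current vectors of step protocols with, on average, fewer than $(C_1+1)n$ jumps per unit time. Letting $N\to\infty$ gives

$$
\max_{\mathbf J\in\mathcal C_n}\nu\cdot\mathbf J\ \ge\ \nu\cdot\mathbf J(f)-C_2/n^2 . \tag{2}
$$

**Step 2: all currents at once.** The set $\mathcal C_n$ is convex. To see this, alternate long runs of two step protocols, with a prescribed ratio of running times. The transients and the two extra jumps become negligible as the runs grow.

Since (2) holds for every ν, the separation theorem shows that $\mathbf J(f)$ lies within $C_2/n^2$ of $\mathcal C_n$. Hence some step protocol $g_0$, with at most $Cn$ jumps per unit time, has $|\mathbf J(g_0)-\mathbf J(f)|\le C/n^2$.

**Step 3: filtering.** The Jackson kernel

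$$
K(s)=\frac{3}{8\pi}\left(\frac{\sin(s/4)}{s/4}\right)^4
$$

is nonnegative and has unit integral. Its first absolute moment is finite, and its Fourier transform is supported in $[-1,1]$. Thus $g(t)=\int K(s)g_0(t-s/\Omega)\,ds$ is Ω-limited, and it takes values in $U$ by convexity.

Since $\langle|g_0(\cdot-\tau)-g_0|\rangle\le Cn|\tau|$, we have $\langle|g-g_0|\rangle\le Cn/\Omega$. By (1),

$$
|\mathbf J(g)-\mathbf J(f)|\le C\left(n^{-2}+n/\Omega\right).
$$

Take $n=\lceil\Omega^{1/3}\rceil$. ∎

## 4 Example of application: the two-level engine

### 4.1 Model

We use the engine of [1, 6]. Its Hamiltonian is $\frac12\varepsilon(t)\sigma_z$, with the gap confined to the window $[\Delta-\delta,\Delta+\delta]$, where $0<\delta<\Delta$. The baths have inverse temperatures $0<\beta_1<\beta_2$ and couplings $f_1,f_2\ge0$, with $f_1+f_2=1$. The jump operators $\sigma_\pm$ act at rates $\Gamma f_bF(\pm\beta_b\varepsilon)$, where $F(u)=1/(1+e^u)$. The excited population and the power obey

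$$
\dot p=\Gamma\Big(\sum_bf_bF(\beta_b\varepsilon)-p\Big),\qquad P=\langle\varepsilon\dot p\rangle .
$$

Differences of populations decay at rate Γ and coherences at rate $\Gamma/2$, so (A2) holds. In this section, $C$ and $c$ depend only on $\Delta,\delta,\beta_1,\beta_2$.

The supremum of the power over all protocols is $P_{\max}=\frac\Gamma4\max\Pi$ [1]. The maximum is over pairs of gaps in the window, and

$$
\Pi(\varepsilon,\varepsilon')=(\varepsilon-\varepsilon')\,[F(\beta_1\varepsilon)-F(\beta_2\varepsilon')]
=\frac{(\varepsilon-\varepsilon')\sinh\frac{\beta_2\varepsilon'-\beta_1\varepsilon}{2}}{2\cosh\frac{\beta_1\varepsilon}2\cosh\frac{\beta_2\varepsilon'}2}.
$$

This function is positive exactly on the nonempty convex region $\varepsilon>\varepsilon'$, $\beta_2\varepsilon'>\beta_1\varepsilon$. The last expression shows that $\log\Pi$ is strongly concave there. Hence the maximiser $(\varepsilon_1,\varepsilon_2)$ is unique, and on that region

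$$
\Pi(\varepsilon,\varepsilon')\le\max\Pi-c\,[(\varepsilon-\varepsilon_1)^2+(\varepsilon'-\varepsilon_2)^2]. \tag{3}
$$

Write $\varepsilon_{1,2}=\bar\varepsilon\pm a_\varepsilon$ and $F(\beta_{1,2}\,\varepsilon_{1,2})=\bar p\pm a_p$, so that $P_{\max}=\Gamma a_\varepsilon a_p$. We use the scaled variables

$$
x=\frac{\varepsilon-\bar\varepsilon}{a_\varepsilon},\qquad y_b(x)=\frac{F(\beta_b\varepsilon)-\bar p}{a_p},\qquad z=\frac{p-\bar p}{a_p}.
$$

The window becomes an interval $X\supset[-1,1]$. The Otto gaps become $x_1=1$ and $x_2=-1$, and $y_b(x_b)=x_b$. The equation of motion and the relative *power deficit* are

$$
\dot z=\Gamma\Big(\sum_bf_by_b(x)-z\Big),\qquad D:=1-\frac P{P_{\max}}=1-\frac{\langle x\dot z\rangle}\Gamma .
$$

Finally, define $W_b(x)=1-x\,y_b(x)$.

### 4.2 The exponent cannot be improved

The first ingredient is a quantitative form of the bound $P\le P_{\max}$.

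**Lemma 2.** *Every protocol satisfies*

$$
D\ge c\,\Big\langle z^2+\sum_bf_b\,(x-x_b)^2\Big\rangle. \tag{4}
$$

*Moreover, $W_b(x)\ge c(x-x_b)^2$ on $X$.*

*Proof.* Put $h_b(x,z)=1-c[z^2+(x-x_b)^2]$, with $c$ small enough that $h_b\ge\frac12$ for $x\in X$ and $0\le p\le1$. We construct a bounded Borel function λ such that

$$
(x-\lambda(z))\,(y_b(x)-z)\le h_b(x,z)\quad\text{for all } b,x,z. \tag{5}
$$

Let $\lambda(z)$ be the larger of $\min X$ and the supremum of $x-h_b(x,z)/(y_b(x)-z)$ over the pairs $(b,x)$ with $y_b(x)>z$. This function is bounded and lower semicontinuous, and (5) holds whenever $y_b(x)\ge z$.

To cover the remaining case, it suffices to show that

$$
x-x'\le\frac{h_b(x,z)}u+\frac{h_{b'}(x',z)}{u'} \tag{6}
$$

whenever $u=y_b(x)-z>0$ and $u'=z-y_{b'}(x')>0$. This is trivial if $x\le x'$.

If $x>x'$, then $b=1$ and $b'=2$, because both $y_b$ are decreasing and $y_1>y_2$. Put $e^2=(x-1)^2+(x'+1)^2$. By (3),

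$$
(x-x')(u+u')\le4-c_0e^2 .
$$

Both numerators in (6) are at least $1-c(2z^2+e^2)$, which exceeds $\frac12$ for small $c$. Also, $(u+u')^2/uu'=4+(u-u')^2/uu'$. So the right side of (6), multiplied by $u+u'$, is at least

$$
4-4c(2z^2+e^2)+c_1(u-u')^2 .
$$

Here $c_0,c_1>0$ do not depend on $c$. Since $u-u'=-2z+O(e)$, we have $z^2\le C[(u-u')^2+e^2]$. Thus (6) holds for small $c$, and so does (5).

Now multiply (5) by $f_b$, sum over $b$, and average over a period. Since $\langle\lambda(z)\dot z\rangle=0$, this gives (4).

At $z=0$, the choices $(b,x)=(1,1)$ and $(2,-1)$ in (5) force $\lambda(0)=0$. Then (5) at $z=0$ is the stated bound on $W_b$. ∎

A nearly optimal engine must therefore keep $z$ small, although $z$ moves at speed close to Γ. It has to switch often.

**Lemma 3.** *There is $D_0>0$ with the following property. Suppose that a protocol has $D\le D_0$. Let χ have the same period, with $|\chi|\le1$, $\langle x\chi\rangle\ge\frac12$, and total variation $V$ per unit time. Then $V\sqrt D\ge c\,\Gamma$.*

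*Proof.* The function $y_b(x)-x$ vanishes at $x_b$. Hence (4) gives $\dot z/\Gamma=x+r$ with $\langle r^2\rangle\le CD$.

Let $\chi_\ell(t)$ be the mean of χ over $[t,t+\ell]$. Then $\langle|\chi-\chi_\ell|\rangle\le\ell V$ and $\langle\dot\chi_\ell^2\rangle\le2V/\ell$. Integration by parts gives

$$
\langle x\chi_\ell\rangle=-\langle z\dot\chi_\ell\rangle/\Gamma-\langle r\chi_\ell\rangle .
$$

By Cauchy–Schwarz and (4),

$$
\tfrac12\le C\Big(\ell V+\sqrt D+\Gamma^{-1}\sqrt{DV/\ell}\Big).
$$

Choose $D_0$ with $C\sqrt{D_0}\le\frac18$. Then $V>0$, and the choice $\ell=1/(8CV)$ proves the claim. ∎

**Theorem 2.** *If the gap is Ω-limited then, for any period and any measurable couplings,*

$$
D\ge c\,\min\{1,(\Gamma/\Omega)^{2/3}\}.
$$

*In particular, the exponent in Theorem 1 is optimal.*

*Proof.* We use the device of Modica and Mortola [13]. Let $\Theta$ be the odd function with $\Theta'(x)=\frac{15}8(1-x^2)^2$ on $[-1,1]$ and $\Theta'=0$ elsewhere. Then $\Theta(\pm1)=\pm1$. Take $\chi=\Theta(x(t))$.

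On $X$ we have $|x\Theta(x)-1|\le C\min_b|x-x_b|$. By (4), it follows that $\langle x\chi\rangle\ge1-C\sqrt D$.

Bernstein's inequality [14] gives $|\dot x|\le C\Omega$. Since $\Theta'(x)\le C\min_b(x-x_b)^2$, (4) also gives

$$
V=\langle\Theta'(x)|\dot x|\rangle\le C\Omega D .
$$

For small $D$, Lemma 3 now yields $\Omega D^{3/2}\ge c\,\Gamma$. ∎

Only the bound on $|\dot\varepsilon|$ was used. Theorem 2 therefore applies equally to a gap with limited slew rate.

### 4.3 Optimal two-stroke cycles

We now adopt the schedule of [6]. The medium touches the hot bath for $0<t<T/2$ and the cold bath for $T/2<t<T$. Let $D(T,\Omega)$ be the infimum of the deficit over all Ω-limited gaps of period $T$ with values in the window. Two constants govern this quantity.

The first describes the strokes. Call bath $b$ *free* if $\varepsilon_b$ is interior to the window. Call it *pinned* if $\varepsilon_b$ is an endpoint and $W_b'(x_b)\ne0$. We exclude the borderline case of an endpoint with $W_b'(x_b)=0$.

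For a free bath, Lemma 2 gives $W_b'(x_b)=0$ and $W_b''(x_b)>0$, and the first of these means $y_b'(x_b)=-1$. Set

$$
m_b=\begin{cases}2/W_b''(x_b)&\text{if } b\text{ is free},\\ 0&\text{if } b\text{ is pinned},\end{cases}
\qquad\qquad \vartheta=1-\frac{m_1+m_2}2 .
$$

The second constant is the least cost of one switch. Let $\mathcal B$ be the set of entire functions of exponential type at most 1 that map $\mathbb R$ into $X$. Define

$$
\kappa=\inf_{\varphi\in\mathcal B}\mathcal E(\varphi),\qquad
\mathcal E(\varphi)=\int_{-\infty}^0W_2(\varphi(s))\,ds+\int_0^\infty W_1(\varphi(s))\,ds. \tag{7}
$$

The test function $K*\mathrm{sgn}$ shows that $\kappa<\infty$.

Let $\kappa_R$ be the same infimum with the integrals restricted to $[-R,R]$. The class $\mathcal B$ is compact under locally uniform convergence, because $|\varphi(s)|\le Ce^{|\mathrm{Im}\,s|}$ on it [14]. Taking a limit of minimisers as $R\to\infty$ shows that $\kappa_R\uparrow\kappa$ and that κ is attained. A continuous function cannot have zero cost, so $\kappa>0$.

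**Theorem 3.** *The constant ϑ is positive. As $T\to0$ and $\Omega T\to\infty$,*

$$
D(T,\Omega)=(1+o(1))\left[\frac{\vartheta\,(\Gamma T)^2}{48}+\frac{2\kappa}{\Omega T}\right]. \tag{8}
$$

*Optimising over all periods, as $\Omega\to\infty$,*

$$
\boxed{\ \inf_TD(T,\Omega)\sim\vartheta^{1/3}\left(\frac{3\kappa\Gamma}{4\Omega}\right)^{2/3},\qquad
\Gamma T_{\rm opt}\sim\left(\frac{48\,\kappa\Gamma}{\vartheta\,\Omega}\right)^{1/3}.\ } \tag{9}
$$

*The second relation holds for every family of cycles that attains the first.*

*Proof.* Let $b=b(t)$ be the bath in contact, and put $x_*(t)=x_{b(t)}$ and $\psi_b(x)=y_b(x)-x$. Since $\langle z\dot z\rangle=0$, we have $1-D=\langle(x+z)(y_b-z)\rangle$. This gives the exact identity

$$
D=\big\langle W_b(x)-z\psi_b(x)+z^2\big\rangle. \tag{10}
$$

Let $z_0$ be the triangular wave with zero mean and $\dot z_0=\Gamma x_*$. On each stroke it has mean zero and mean square $(\Gamma T)^2/48$.

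**The strokes.** Consider the discontinuous gap

$$
x^\circ=x_*-m_bz_0 ,
$$

which lies in $X$ for small $T$. Let $z^\circ$ be its steady state. The difference $\zeta=z^\circ-z_0$ obeys

$$
\dot\zeta+\Gamma\zeta=\Gamma[(m_b-1)z_0+O(T^2)].
$$

The function $(m_b-1)z_0$ has a periodic primitive of size $O(T^2)$, so $\zeta=O(T^2)$.

For a free bath, $W_b(x_b+u)=u^2/m_b+O(u^3)$ and $\psi_b(x_b+u)=-2u+O(u^2)$. For a pinned bath, both functions vanish at $x^\circ$. Substitution in (10) gives

$$
D(x^\circ)=\langle(1-m_b)z_0^2\rangle+O(T^3)=\frac{\vartheta(\Gamma T)^2}{48}+O(T^3). \tag{11}
$$

Comparison with (4) shows that $\vartheta>0$. Appendix B rounds off the jumps of $x^\circ$ within the cutoff, at an additional cost $(2\kappa+o(1))/\Omega T$. This proves the upper bound in (8).

**The lower bound.** Put $\mu=(\Gamma T)^2+1/\Omega T$, which tends to zero. We may restrict attention to cycles with $D\le C\mu$.

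From (4) and $|\dot z|\le C\Gamma$ we get $\sup|z|\le C\sqrt\mu$. From (4) we also get $\langle|\dot z-\dot z_0|\rangle\le C\Gamma\sqrt\mu$. Hence, uniformly in time,

$$
z=\langle z\rangle+z_0+O(\Gamma T\sqrt\mu).
$$

On each stroke, the mean of $z^2$ is therefore $\langle z\rangle^2+(\Gamma T)^2/48+o(\mu)$.

Next, for small $|z|$ and all $x\in X$,

$$
W_b(x)-z\psi_b(x)\ge-m_bz^2-C|z|^3. \tag{12}
$$

Indeed, by Lemma 2 the left side can be negative only if $|x-x_b|\le C|z|$. For a free bath, the expansions above then give (12), because $u^2/m_b+2zu\ge-m_bz^2$. For a pinned bath, $W_b\ge c|x-x_b|$, so the left side is nonnegative.

Fix $R$, and consider the times within $R/\Omega$ of either switch. There we use $W_b-z\psi_b\ge W_b-C\sqrt\mu$ instead of (12). Rescaled by Ω, and reversed in time at the switch from hot to cold, the gap belongs to $\mathcal B$. Each of the two intervals thus contributes at least $\kappa_R/\Omega$ to the time integral of $W_b$.

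Using (12) at all other times, we obtain from (10)

$$
D\ge\langle(1-m_b)z^2\rangle+\frac{2\kappa_R}{\Omega T}-o(\mu)
=\vartheta\Big(\langle z\rangle^2+\frac{(\Gamma T)^2}{48}\Big)+\frac{2\kappa_R}{\Omega T}-o(\mu).
$$

Letting $R\to\infty$ proves (8).

**The period.** By (8), nearly optimal cycles have $D\to0$ as $\Omega\to\infty$. We check that they lie in the regime where (8) applies.

Apply Lemma 3 to $\chi=x_*$. Here $V=4/T$, and $\langle xx_*\rangle\ge1-C\sqrt D$ by (4). This gives $\Gamma T\le C\sqrt D$, so $T\to0$.

At a switch, $x$ is at distance at least 1 from one of the values $\pm1$. By Bernstein's inequality, that distance stays above $\frac12$ for a time $\min\{T/2,c/\Omega\}$ on the corresponding stroke. Then (4) gives $D\ge c\min\{1,1/\Omega T\}$, so $\Omega T\to\infty$.

The bracket in (8) has a unique minimum in $T$, and evaluating it gives (9). ∎

At the optimum, one third of the loss is due to the finite period and two thirds to the switches. The number of harmonics below the cutoff, $\Omega T_{\rm opt}/2\pi$, is inversely proportional to the deficit.

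### 4.4 Values of the constants

Direct differentiation gives

$$
W_b''(x)=|y_b'(x)|\,\big[2-\beta_b(\varepsilon-\bar\varepsilon)\tanh(\beta_b\varepsilon/2)\big].
$$

Consequently,

$$
\vartheta=1-\sum_{b\ \rm free}\frac1{2-\beta_b(\varepsilon_b-\bar\varepsilon)\tanh(\beta_b\varepsilon_b/2)} .
$$

The same formula shows that both $W_b$ are convex when $\beta_2\delta\le1$. In that case (7) is a convex problem, and every local minimum is global.

**The example of [6].** The parameters are $\delta=\Delta/5$, $\beta_1=1/\Delta$ and $\beta_2=2/\Delta$, so (7) is convex. The hot bath is pinned at $\varepsilon_1=1.2\Delta$. The cold bath is free, and its stationarity condition gives $\varepsilon_2\approx0.873\Delta$. Hence $\vartheta\approx0.55$.

The best constant-gap cycle has deficit

$$
1-\frac{\tanh(\Gamma T/4)}{\Gamma T/4}\sim\frac{(\Gamma T)^2}{48}.
$$

Shaping the cold stroke therefore removes about 45% of the finite-period loss.

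More generally, suppose that $\vartheta<1$ and that $T$ is of order $\Omega^{-1/3}$. By (8), the best band-limited cycle overtakes the best constant-gap cycle at

$$
\Gamma T_\times\sim\left(\frac{96\,\kappa\Gamma}{(1-\vartheta)\,\Omega}\right)^{1/3}.
$$

This is the large-cutoff form of the crossing observed in [6]. The runs reported there use a soft cutoff and $\Gamma T\ge\pi/4$, so they should be compared with this formula only qualitatively.

**A narrow window.** Let $\delta\to0$ with Δ and the temperatures fixed. Then Π increases in ε and decreases in $\varepsilon'$ throughout the window, and both baths are pinned. Thus $\vartheta=1$ and $X=[-1,1]$. Since $y_b'=O(\delta)$, we also have $W_b=|x-x_b|(1+O(\delta))$.

It follows that $\kappa=\kappa_0(1+O(\delta))$. Here $\kappa_0$ is the $L^1$ distance from the sign function to the functions of exponential type at most 1 with values in $[-1,1]$. Appendix C solves this problem in terms of modified Bessel functions:

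$$
\kappa_0=\frac8\pi\int_0^\infty\frac{\mathrm K_0(r)}{\mathrm I_0(r)}\,dr\approx3.48 . \tag{13}
$$

For a narrow window and a large cutoff, the least possible loss of a two-stroke cycle is therefore a fraction of about $1.9\,(\Gamma/\Omega)^{2/3}$ of $P_{\max}$. Remarkably, this does not depend on the temperatures.

## 5 Conclusion

A frequency cutoff Ω costs a uniformly relaxing Markovian thermal machine at most a multiple of $\Omega^{-2/3}$, and the two-level engine does lose that much. To approach the unconstrained performance within a tolerance $\epsilon$, a cutoff of order $\epsilon^{-3/2}$ is thus always sufficient and in general necessary. For the two-stroke engine, Eqs. (8) and (9) give the leading behaviour of the global optimum, and Appendix B gives protocols that attain it. These can serve as benchmarks and initial guesses for spectral optimisers.

The results have some limits. They concern the optimum itself, and do not guarantee that a gradient search finds it. The constant in Theorem 1 has not been optimised, and the period of the protocol constructed there may be long. The exact coefficient has been obtained only for the two-stroke schedule. Finally, all statements concern the GKSL model, whose physical validity requires the driving to be slow compared with the decay of the bath correlations.

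## Appendix A: Protocols with few steps

Lemma 1 rests on a property of the Hessian with respect to the step durations. It limits the total amount by which the steps of an optimal control can fail to commute.

**Lemma 4.** *Let $\mathbf x_0,\dots,\mathbf x_N$ and $\mathbf y_0,\dots,\mathbf y_N$ be vectors in $\mathbb R^q$ of norm at most $L$. Let $M$ be the symmetric matrix with $M_{ij}=\mathbf y_j\cdot\mathbf x_i$ for $i\le j$. Suppose that $w\cdot Mw\le0$ whenever $\sum_iw_i=0$. Then there are numbers $q+1\ge\theta_0\ge\dots\ge\theta_N\ge0$ such that*

$$
|\mathbf y_j\cdot\mathbf x_i-\mathbf y_i\cdot\mathbf x_j|\le C(\theta_i-\theta_j)\qquad(i\le j),
$$

*where $C$ depends only on $L$.*

*Proof.* Replace $\mathbf x_i$ by $(\mathbf x_i-\mathbf x_0,\ (\mathbf y_0-\mathbf y_i)\cdot\mathbf x_0)$ and $\mathbf y_i$ by $(\mathbf y_i,1)$, both in $\mathbb R^{q+1}$. The differences to be estimated do not change. The entry $M_{ij}$ becomes $M_{ij}-M_{0j}-M_{i0}+M_{00}$, so the new matrix $M$ is negative semidefinite on the whole space.

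Define symmetric matrices $R_i$ by

$$
\mathbf v\cdot R_i\mathbf v=\min_{w_0,\dots,w_i}\Big\{\Big|\mathbf v-\sum_{k\le i}w_k\mathbf x_k\Big|^2-\sum_{k,l\le i}M_{kl}w_kw_l\Big\}.
$$

The expression in braces is a nonnegative quadratic form in $(\mathbf v,w)$. Its minimum is therefore attained and is a quadratic form in $\mathbf v$. Differentiating in $\mathbf v$ shows that $R_i\mathbf v=\mathbf v-\sum_kw_k\mathbf x_k$ at any minimiser $w$. The minimum is taken over a larger set as $i$ grows, so

$$
1\ge R_0\ge R_1\ge\dots\ge R_N\ge0 .
$$

Take $\mathbf v=\mathbf v_i:=\mathbf x_i-\mathbf y_i$. At the point $w_k=\delta_{ki}$, the derivative with respect to $w_k$ is $2(\mathbf x_k\cdot\mathbf y_i-M_{ki})=0$ for every $k\le i$. By convexity this point is a minimiser, so $R_i\mathbf v_i=-\mathbf y_i$. Consequently,

$$
\mathbf v_i\cdot(R_i-R_j)\mathbf v_j=\mathbf y_j\cdot\mathbf x_i-\mathbf y_i\cdot\mathbf x_j .
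$$

For $i\le j$, the matrix $R_i-R_j$ is positive semidefinite, so its norm is at most its trace. Take $\theta_i=\mathrm{Tr}\,R_i$. ∎

*Proof of Lemma 1.* By approximation in $L^1$, and at a cost of at most $n^{-2}$, we may assume that $A$ is a step function. Keep its values and their order, and maximise

$$
\eta\cdot e^{\tau_NA_N}\cdots e^{\tau_0A_0}\xi
$$

over the durations $\tau_i\ge0$ with $\sum_i\tau_i=1$. Delete the steps of zero duration. From now on, $A$ denotes this maximiser and $G$ its propagator.

The matrix $B_i=G(t)^{-1}A_iG(t)$ does not depend on the choice of $t$ within step $i$. For $i\le j$, the second derivative of the objective with respect to $\tau_i$ and $\tau_j$ is

$$
\eta\cdot G(1)B_jB_i\xi=\mathbf y_j\cdot\mathbf x_i,\qquad \mathbf x_i=B_i\xi,\quad \mathbf y_j=B_j^{\mathsf T}G(1)^{\mathsf T}\eta .
$$

All durations are positive, so this Hessian is nonpositive on the hyperplane $\sum_iw_i=0$. Lemma 4 then gives

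$$
\big|\eta\cdot G(1)[B_j,B_i]\xi\big|\le C|\theta_i-\theta_j| .
$$

Cut $[0,1]$ at the multiples of $1/n$, and at the switches where $\lfloor n\theta_i\rfloor$ changes. This produces at most $(q+2)n$ cells. Each has length $h\le1/n$, and $\theta_i$ varies by less than $1/n$ within it.

Consider a cell $[s,s+h]$, and put $\xi_s=G(s)\xi$ and $\eta_s=(G(1)G(s)^{-1})^{\mathsf T}\eta$. Every value $A_i$ used in the cell satisfies $G(s)^{-1}A_iG(s)=B_i+O(1/n)$. Hence any two such values satisfy

$$
\big|\eta_s\cdot[A_j,A_i]\,\xi_s\big|\le C/n. \tag{14}
$$

By Carathéodory's theorem, the mean of $A$ over the cell is a convex combination of at most $q^2+1$ of these values. Define $\tilde A$ on the cell by applying those values for the corresponding fractions of time. Altogether, $\tilde A$ has at most $(q^2+1)(q+2)n$ steps.

The propagator of $A$ across the cell is

$$
1+\int A+\frac12\Big(\int A\Big)^2+\frac12\iint_{t'<t}[A(t),A(t')]\,dt'\,dt+O(h^3),
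$$

and likewise for $\tilde A$. The first three terms are the same for both. The difference $E_s$ of the two cell propagators therefore has norm $O(h^2)$, and (14) gives $|\eta_s\cdot E_s\xi_s|\le Ch^2/n$.

Finally, telescoping over the cells gives

$$
\eta\cdot[G_{\tilde A}(1)-G(1)]\xi=\sum_{\rm cells}\eta_{s+h}\cdot E_s\,G_{\tilde A}(s)\xi .
$$

Since $\sum h^2\le1/n$, the same telescoping up to time $s$ shows that $G_{\tilde A}(s)\xi=\xi_s+O(1/n)$. Also $\eta_{s+h}=\eta_s+O(1/n)$. Each term of the sum is thus $O(h^2/n)$, and the total is $O(n^{-2})$. ∎

## Appendix B: Construction of the optimal gap function

Let φ attain the infimum in (7). Fix $0<\alpha<1$, and put

$$
\Omega'=\frac\Omega{1+\alpha},\qquad \omega(s)=(1-\alpha)\left(\frac{\sin(\alpha s/2)}{\alpha s/2}\right)^2,\qquad s_j(t)=(-1)^j\,\Omega'\Big(t-\frac{jT}2\Big).
$$

Filter the profile $x^\circ$ of Section 4.3 by setting $S(t)=\int K(s)\,x^\circ(t-s/\Omega')\,ds$. Then insert the optimal transition at each switch:

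$$
x(t)=S(t)+\sum_{j\in\mathbb Z}\omega(s_j(t))\,\big[\varphi(s_j(t))-S(t)\big]. \tag{15}
$$

**Admissibility.** We have $\sum_j\omega(s_j)\le1-\alpha+C(\alpha\Omega T)^{-2}$, which is less than 1 for large $\Omega T$. So $x(t)$ is a convex combination of points of $X$.

Each term of (15) has exponential type at most $(1+\alpha)\Omega'=\Omega$. The series converges boundedly on the real line, and its sum has period $T$. Hence $x$ is Ω-limited.

**Distance from $x^\circ$.** Let $s=s_j(t)$ refer to the switch nearest to $t$, so that $|s|\le\Omega'T/4$. The function $x^\circ$ is Lipschitz on each stroke, with constant $C\Gamma$. Together with the decay of $K$ and ω, this gives

$$
|x-x^\circ|\le C_\alpha(1+|s|)^{-2}+C\Gamma/\Omega. \tag{16}
$$

In particular, $\langle|x-x^\circ|\rangle=O(1/\Omega T)$.

**The terms of (10) that contain $z$.** The difference $z-z^\circ$ solves a linear relaxation equation with source $\Gamma[y_b(x)-y_b(x^\circ)]$. Its periodic Green function is bounded by $(1+\Gamma T)/T$, so $\sup|z-z^\circ|=O(1/\Omega T)$.

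Both $z^\circ$ and $\psi_b(x^\circ)$ are $O(T)$. On passing from $x^\circ$ to $x$, the average $\langle z^2-z\psi_b\rangle$ therefore changes by

$$
O\big((T+1/\Omega T)/\Omega T\big)=o(1/\Omega T).
$$

**The term $W_b$.** At fixed $s\ne0$, in the limit $T\to0$, $\Omega T\to\infty$,

$$
x^\circ\to\mathrm{sgn}\,s,\qquad x\to\varphi_\alpha(s):=\omega(s)\varphi(s)+(1-\omega(s))\,(K*\mathrm{sgn})(s).
$$

The first term of (16) is integrable in $s$. The second contributes only $O(\Gamma T)$ to the integral over $|s|\le\Omega'T/4$. Dominated convergence, applied at the two switches of a period, gives

$$
\Omega T\,\langle W_b(x)-W_b(x^\circ)\rangle\to2(1+\alpha)\,\mathcal E(\varphi_\alpha).
$$

On $X$, each $W_b$ is bounded above and below by multiples of a convex function. That function is $(x-x_b)^2$ for a free bath and $|x-x_b|$ for a pinned one. Hence

$$
W_b(\varphi_\alpha)\le C\,[W_b(\varphi)+W_b(K*\mathrm{sgn})].
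$$

As $\alpha\to0$, $\varphi_\alpha\to\varphi$ pointwise, and dominated convergence gives $\mathcal E(\varphi_\alpha)\to\kappa$. Together with (11), this proves the upper bound in (8). Letting α tend to zero slowly enough in (15) gives protocols that attain it.

## Appendix C: The switching cost for a narrow window

We prove (13). Interpolation at the zeros of Bessel functions is the method used for weighted one-sided approximation by Carneiro and Littmann [15]. We adapt it here to a two-sided amplitude bound. Define

$$
\varphi_*(s)=\frac{2s}\pi\int_0^\infty\frac{1-\mathrm J_0(s/2)^2/\mathrm I_0(r/2)^2}{s^2+r^2}\,dr .
$$

**Admissibility.** The numerator vanishes at $s=\pm ir$, so the integrand is entire in $s$. Its modulus is at most $Ce^{|s|}$. This follows from the maximum principle on a circle about $s$, of radius 1, 3 or 5, chosen to stay at distance at least 1 from $\pm ir$. For $r\ge2|s|+1$ the modulus is at most $Ce^{|s|}/r^2$. Thus $\varphi_*$ is an odd entire function of exponential type at most 1.

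For real $s>0$,

$$
1-\varphi_*(s)=\frac2\pi\int_0^\infty\frac{s\,\mathrm J_0(s/2)^2}{(s^2+r^2)\,\mathrm I_0(r/2)^2}\,dr. \tag{17}
$$

Since $|\mathrm J_0|\le1\le\mathrm I_0$ on the real line, this lies in $[0,1]$. Hence $\varphi_*$ is admissible. It equals 1 at the points $2j_k$, where the $j_k$ are the positive zeros of $\mathrm J_0$.

**Cost.** We use the identity [16, 6.535]

$$
\int_0^\infty\frac{s\,\mathrm J_0(s)^2}{s^2+r^2}\,ds=\mathrm I_0(r)\mathrm K_0(r).
$$

Integrating (17) with Tonelli's theorem gives

$$
\int_{\mathbb R}|\mathrm{sgn}-\varphi_*|=\frac4\pi\int_0^\infty\frac{\mathrm K_0(r/2)}{\mathrm I_0(r/2)}\,dr ,
$$

which is the value in (13).

**Optimality.** We use the quadrature formula of Frappier and Olivier, in the form due to Grozev and Rahman [17]. If $h$ is even and entire of exponential type at most 1, and $s\,h(s)$ is integrable on $(0,\infty)$, then

$$
\int_0^\infty s\,h(s)\,ds=8\sum_{k\ge1}\frac{h(2j_k)}{\mathrm J_0'(j_k)^2}.
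$$

Let φ be any admissible function of finite cost. Its odd part is admissible and has the same cost, so we may assume that φ is odd. Apply the formula to $h(s)=(\varphi_*(s)-\varphi(s))/s$.

At every node, $h\ge0$, because $\varphi\le1=\varphi_*$ there. Hence $\int_0^\infty(1-\varphi)\ge\int_0^\infty(1-\varphi_*)$, which proves (13). ∎
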